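\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[letterpaper,textwidth=6.9in,textheight=9.6in,centering]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\mathbb{R}}

\title[A slicing proof of Dar and log-BM]
{A slicing proof of the inequality unifying Dar's conjecture and Log-Brunn--Minkowski in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xi's planar $L_p$-Brunn--Minkowski inequality for $p\in[-\infty,0]$ unifies Dar's conjecture and the log-Brunn--Minkowski inequality in the plane. We prove it from one inclusion and Fubini's theorem. The proof is self-contained and needs no mixed areas, surface area measures or approximation. It applies to every concave mean.
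\end{abstract}

\maketitle

\section{Introduction}

Let $K,L\subset\tr^n$ be convex bodies, that is, compact convex sets with interior points. Write $|K|$ for the volume and $h_K(v)=\max_{x\in K}x\cdot v$ for the support function. In 1999, Dar \cite{Dar} conjectured that
\begin{equation}\label{dar}
 |K+L|^{\frac1n}\geq M(K,L)^{\frac1n}+\left(\frac{|K||L|}{M(K,L)}\right)^{\frac1n},
 \qquad M(K,L)=\max_{x\in\tr^n}|K\cap(x+L)|.
\end{equation}

A second strengthening of the Brunn--Minkowski inequality was conjectured by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. Their log-Brunn--Minkowski inequality (Log-BM) concerns origin-symmetric bodies and $0<\lambda<1$, and reads
\begin{equation}\label{logbm}
 \left|\left\{x\in\tr^n: x\cdot v\leq h_K(v)^{1-\lambda}h_L(v)^{\lambda}
 \ \text{ for all }v\in S^{n-1}\right\}\right|\geq|K|^{1-\lambda}|L|^{\lambda}.
\end{equation}
They proved it for $n=2$; another planar proof is in \cite{Putterman}. The recent preprints \cite{LLSY} and \cite{OpenAI} give proofs of \eqref{dar} and \eqref{logbm}, respectively, in all dimensions. From now on $n=2$.

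The \emph{relative inradius} $r$ is the largest $t$ for which $K$ contains a translate of $tL$. The \emph{relative outradius} $R$ is the smallest $t$ for which a translate of $tL$ contains $K$. Following Xi and Leng \cite{XL}, we say that $K$ and $L$ are at a \emph{dilation position} when
\begin{equation}\label{dil}
 o\in K\cap L\qquad\text{and}\qquad rL\subset K\subset RL.
\end{equation}
This is automatic for origin-symmetric bodies, and can always be arranged by translating $K$ and $L$. For bodies in this position, Xi and Leng proved \eqref{logbm} and the estimate
\begin{equation}\label{cap}
 |K\cap L|\geq\min\left\{\frac{|K|}{R},\,r|L|\right\},
\end{equation}
from which they deduced \eqref{dar} in the plane.

Xi \cite{Xi} recently placed the two results in one family. For $s>0$, put
\[
 m_p(s)=\left(\frac{1+s^p}{2}\right)^{1/p}\quad(-\infty<p<0),
 \qquad m_0(s)=\sqrt s,\qquad m_{-\infty}(s)=\min\{s,1\}.
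\]
The \emph{$L_p$-mean} of two bodies at a dilation position is
\begin{equation}\label{mean}
 M_p=\frac12\cdot K+_p\frac12\cdot L
 =\left\{x\in\tr^2: x\cdot v\leq h_L(v)\,m_p\!\left(\frac{h_K(v)}{h_L(v)}\right)
 \ \text{ for all }v\in S^1\right\}.
\end{equation}
If $h_L(v)=0$, then $h_K(v)=0$ by \eqref{dil}, and the bound is read as $0$. Thus $M_{-\infty}=K\cap L$, and $M_0$ is the set in \eqref{logbm} with $\lambda=1/2$.

\begin{theorem}[Xi \cite{Xi}]\label{main}
Suppose that the convex bodies $K,L\subset\tr^2$ are at a dilation position, and let $p\in[-\infty,0]$ and $\mu>0$. Then
\begin{equation}\label{Lp}
 |M_p|\geq\min_{t\in\{r,R\}}\left\{m_p(t)^2\,\frac{|K|/t+\mu|L|}{t+\mu}\right\}.
\end{equation}
The two sides agree for dilates. If $\mu=1$ and $|K|=|L|$, they also agree for parallelograms with parallel sides. Moreover,
\begin{itemize}
\item for $p=0$, the choice $\mu=\sqrt{|K|/|L|}$ gives $|M_0|\geq\sqrt{|K||L|}$;
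\item for $p=-\infty$ and $r<1<R$, the choice $\mu=r(R-1)/(1-r)$ gives \eqref{cap}.
\end{itemize}
\end{theorem}

The proof in \cite{Xi} estimates $h_{K+\mu L}/h_{M_p}$ almost everywhere with respect to the surface area measure of $M_p$, and integrates to get a mixed area. It then invokes two theorems, Minkowski's mixed-area inequality and the relative Bonnesen inequality. The endpoint values of $p$, and the case of the origin on the boundary, are reached by limits.

Our observation is that $M_p$ \emph{contains} $m_p(t)$ times a Minkowski convex combination of the nested bodies $K/t$ and $L$. The expression in braces in \eqref{Lp} is just $m_p(t)^2$ times the same convex combination of their areas. The inclusion removes the surface area measure and Minkowski's inequality. The remaining comparison of areas, which is the content of Bonnesen's inequality, is done directly with parallel chords. No geometric inequality is quoted, and no limits are needed.

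Section 2 contains the proof. In Section 3 we pass to other concave means and obtain \eqref{logbm} for all $\lambda$ at once.

\section{A slicing proof}

Write $m=m_p$. This function is concave: that is clear for $p=-\infty$, and otherwise $m'(s)=\frac12m(1/s)^{1-p}$ is decreasing.

\medskip
\noindent\textit{Step 1. An inclusion.}
Let $c$ be the minimum of $m(t)/(t+\mu)$ over $t\in\{r,R\}$, and fix a $t$ attaining it. The inequality $c(s+\mu)\leq m(s)$ holds at $s=r$ and $s=R$, hence on $[r,R]$ by concavity. Since $rh_L\leq h_K\leq Rh_L$, we get
\[
 c\,(h_K+\mu h_L)\leq h_L\,m(h_K/h_L)\quad\text{on }S^1,
\]
both sides being $0$ where $h_L=0$. Therefore
\begin{equation}\label{incl}
 M_p\supset c\,(K+\mu L)=m(t)\,C,
 \qquad\text{where}\quad C=\frac{t}{t+\mu}\,\frac Kt+\frac{\mu}{t+\mu}\,L.
\end{equation}
The bodies $K/t$ and $L$ are nested. Call the inner one $A$ and the outer one $B$, and write $C=\alpha A+\beta B$ with the above weights, so that $\alpha+\beta=1$. By \eqref{incl}, it suffices to prove
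\begin{equation}\label{area}
 |C|\geq\alpha|A|+\beta|B|=\frac{|K|/t+\mu|L|}{t+\mu}.
\end{equation}

\medskip
\noindent\textit{Step 2. There is a strip or a triangle $\Delta\supset B$ all of whose sides meet $A$.}
No translate of $A$ lies in the interior of $B$, since it could then be enlarged slightly, contrary to the definition of $r$ or $R$. Consider the compact set
\[
 U=\{v\in S^1:h_A(v)=h_B(v)\}.
\]
If $o\notin\operatorname{conv}U$, there is a $w\neq o$ with $w\cdot v<0$ for all $v\in U$. The nonnegative function $h_B-h_A$ then has a positive minimum on the half-circle $\{w\cdot v\geq0\}$. So for small $\varepsilon>0$ we have $h_A(v)+\varepsilon w\cdot v<h_B(v)$ on all of $S^1$, which puts $A+\varepsilon w$ in the interior of $B$. Hence $o\in\operatorname{conv}U$. By Carath\'eodory's theorem, $U$ contains two opposite vectors, or three vectors with $o$ interior to their convex hull. The corresponding common support lines of $A$ and $B$ bound the required $\Delta$.

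\medskip
\noindent\textit{Step 3. Slicing.}
Choose a point of $A$ on each side of $\Delta$. The segments joining these points lie in $A$. If $\Delta$ is a strip, take it as a single piece and slice it parallel to its sides. If $\Delta$ is a triangle, the segments cut it into four triangular pieces, of which we discard any degenerate ones. Each piece has one of the segments as a side, and we slice it parallel to the median to that side.

In both cases, a slicing line $\ell$ that meets a piece $T$ meets one of the segments within $T$. So $I=A\cap T\cap\ell$ and $J=B\cap T\cap\ell$ are both nonempty intervals. As $T\cap\ell$ is convex,
\[
 C\cap T\cap\ell\supset\alpha I+\beta J,
\]
and the interval on the right has length $\alpha\operatorname{length}(I)+\beta\operatorname{length}(J)$. Fubini's theorem gives
\[
 |C\cap T|\geq\alpha|A\cap T|+\beta|B\cap T|.
\]
The pieces cover $B$ and have disjoint interiors. Summing over them proves \eqref{area}, and with it \eqref{Lp}.

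\medskip
The other assertions of Theorem \ref{main} are checked by substitution. If $p=0$ and $|K|=\mu^2|L|$, each term of the minimum is
\[
 \frac{\mu^2|L|+t\mu|L|}{t+\mu}=\mu|L|=\sqrt{|K||L|}.
\]
If $p=-\infty$, $r<1<R$ and $\mu=r(R-1)/(1-r)$, then $r+\mu=r(R+\mu)$. The terms for $t=r$ and $t=R$ become, respectively,
\[
 \frac{R\,(|K|/R)+\mu\,(r|L|)}{R+\mu}
 \qquad\text{and}\qquad
 \frac{r\,(|K|/R)+\mu\,(r|L|)}{r+\mu}.
\]
Each is a weighted average of $|K|/R$ and $r|L|$, so \eqref{cap} follows.

If $K=sL$, then $r=R=s$ and $M_p=m(s)L$, so both sides of \eqref{Lp} equal $m(s)^2|L|$.

Finally, let $K,L$ be parallelograms with parallel sides, $|K|=|L|$ and $\mu=1$. An invertible linear map multiplies both sides of \eqref{Lp} by the same factor, so we may assume that $K=I_1\times I_2$ and $L=J_1\times J_2$. The ratios of corresponding side lengths are $r$ and $R$, say in this order, and $rR=1$. Then \eqref{dil} forces $I_1=rJ_1$ and $I_2=RJ_2$. Taking $v=\pm e_1,\pm e_2$ in \eqref{mean} gives $M_p\subset m(r)J_1\times m(R)J_2$. Since $m(1/t)=m(t)/t$,
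\[
 |M_p|\leq m(r)m(R)|L|=m(t)^2\,\frac{|K|/t+|L|}{t+1}\qquad\text{for both }t\in\{r,R\}.
\]
Thus \eqref{Lp} is an equality, and the theorem is proved.\qed

\begin{remark}
Steps 2 and 3 apply to either $t\in\{r,R\}$ and to any weights. After scaling, they show that
\begin{equation}\label{bon}
 |aK+bL|\geq(at+b)\left(\frac{a|K|}{t}+b|L|\right),\qquad a,b\geq0.
\end{equation}
The right side is convex in $t$, so \eqref{bon} holds for all $t\in[r,R]$. This is the relative Bonnesen inequality (see \cite{Blaschke} or \cite[Lemma~4.1]{BLYZ}), written without mixed areas. It is the other ingredient in the passage from \eqref{cap} to \eqref{dar} in \cite{XL,Xi}, so the slicing supplies both.
\end{remark}

\section{Concave means and a related inequality}

Let $f:(0,\infty)\to(0,\infty)$ be concave, and define $M^f$ by \eqref{mean} with $f$ in place of $m_p$. The three steps used only that $m_p$ is positive and concave, so \eqref{Lp} holds for $M^f$, with $f(t)^2$ in place of $m_p(t)^2$. For bodies of equal area there is also a bound without the parameter $\mu$.

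\begin{proposition}\label{chord}
Let $K,L\subset\tr^2$ be at a dilation position, with $|K|=|L|$, and let $\tau=\max\{R,1/r\}$. Then
\[
 |M^f|\geq f(\tau)f(1/\tau)\,|L|.
\]
\end{proposition}

\begin{proof}
If $\tau=1$, then $K=L$ and $M^f=f(1)L$. Otherwise $\tau>1$; let $as+b$ be the affine function that agrees with $f$ at $1/\tau$ and $\tau$. Outside $[1/\tau,\tau]$ it is at least $f(s)>0$, so $a,b\geq0$. On $[r,R]\subset[1/\tau,\tau]$ it is at most $f(s)$, so $M^f\supset aK+bL$ as in Step 1. One of $\tau$ and $1/\tau$ belongs to $\{r,R\}$, and with this value of $t$, \eqref{bon} gives
\[
 |M^f|\geq(a\tau+b)(a/\tau+b)\,|L|=f(\tau)f(1/\tau)\,|L|.\qedhere
\]
\end{proof}

Dilating $K$ preserves the dilation position and scales both sides of \eqref{logbm} equally, so one may assume $|K|=|L|$ there. For $f(s)=s^{1-\lambda}$ we have $f(\tau)f(1/\tau)=1$. Proposition \ref{chord} therefore gives the planar Log-BM at a dilation position for every $\lambda$, without iterating the case $\lambda=1/2$.

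\vskip 15pt

\noindent\textbf{Attribution.}
Theorem \ref{main}, the choice of $t$ in Step 1, the two special values of $\mu$ and the parameter $\tau$ all come from \cite{Xi}. Inequality \eqref{bon} is due to Bonnesen and Blaschke, and Step 2 is the standard description of the contacts of a largest inscribed homothet. Comparing parallel chords of two bodies with a common projection is a classical argument associated with Bonnesen \cite{Bonnesen}; see also \cite{FGSS}. The use of a common circumscribed triangle goes back to Frobenius's proof of Minkowski's inequality \cite{Frobenius}. What this note adds is the inclusion \eqref{incl}, its combination with these ideas into an elementary proof, and the extension in Section 3.

\end{document}
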